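\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\cI{\mathcal I}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cK{\mathcal K}
\def\cF{\mathcal F}\def\cC{\mathcal C}\def\gH{\mathfrak H}\def\gs{\mathfrak s}
\def\l{\lambda}\def\a{\alpha}\def\d{\delta}\def\e{\varepsilon}\def\f{\varphi}
\def\t{\theta}\def\s{\sigma}\def\ov{\overline}\def\wt{\widetilde}
\def\im{{\rm Im}\,}\def\Lim{\mathop{\rm Lim}}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\be{\mathbf e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Singular multiparameter problems]{Boundary forms and orthogonal spectral
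functions of singular multiparameter Sturm--Liouville problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $k$ Sturm--Liouville equations on half-lines linked by $k$ spectral
parameters. The determinant of the weights is positive, but not necessarily
uniformly positive. Browne proved in 1972 that limits of spectral functions of
truncated problems satisfy Parseval's equality. For limit point equations subject
to a mild nondegeneracy assumption we determine exactly when these spectral
functions converge and the limiting eigenfunction transform is unitary. The
criterion is that certain products of boundary forms of the separate equations
vanish almost everywhere. The limit is given by a formula of Titchmarsh--Kodaira
type. We also show that for every $k\geq4$ there is a right definite problem for
which no spectral function makes the transform unitary. Thus Weyl's expansion
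theorem does not extend to multiparameter problems in general.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cI=[0,\infty)$, let $q_r:\cI\to\bR$ and $p_r:\cI\to\bR^k$ be continuous
functions, and consider the system
\begin{equation}\label{1.1}
\ell_ry:=-y''+q_r(x_r)y=(\l\cdot p_r(x_r))\,y,\qquad x_r\in\cI,\quad r=1,\dots,k,
\end{equation}
with the spectral parameter $\l\in\bC^k$. Each equation carries a self-adjoint
boundary condition at $0$. The system is called right definite if
\begin{equation}\label{1.2}
D(x):=\det(p_1(x_1),\dots,p_k(x_k))>0,\qquad x=(x_1,\dots,x_k)\in\cI^k .
\end{equation}
Such systems arise by separation of variables in partial differential equations
\cite{Atk68,AM}.

Let $y_r(x_r,\l)$ be the solution of the $r$-th equation with fixed nonzero real
initial data satisfying the boundary condition. Put $Y(x,\l)=\prod_ry_r(x_r,\l)$ and
$\gH=L^2(\cI^k,D\,dx)$. A positive Radon measure $\rho$ on $\bR^k$ is a
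\emph{spectral function} of \eqref{1.1} if
\begin{equation}\label{1.3}
\int|\hat f(\l)|^2d\rho(\l)=\|f\|^2_\gH,\qquad \hat f(\l):=\int f(x)Y(x,\l)D(x)\,dx,
\end{equation}
for all compactly supported $f\in\gH$. Then $f\mapsto\hat f$ extends to an isometry
$U:\gH\to L^2(\rho)$. We call $\rho$ \emph{orthogonal} if $U$ is onto. In that case
$U$ carries the multiplications by $\l_1,\dots,\l_k$ to commuting self-adjoint
operators in $\gH$ itself.

Suppose the $r$-th equation is restricted to $[0,b_r]$ with a self-adjoint
condition at $b_r$. The eigenfunctions $Y(\cdot,\l)$ of this regular problem form an
orthogonal basis in $L^2(\prod_r[0,b_r],D\,dx)$ \cite{Fai,Bro72a,Vol88}. Denote by
$\rho_b$ the measure with mass $\|Y(\cdot,\l)\|^{-2}$ at each eigenvalue, the norm
being taken in that space. For $k=1$ Weyl's theory \cite[Ch.~9]{CL} shows that an
orthogonal spectral function always exists, and that in the limit point case
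$\rho_b$ converges to it as $b\to\infty$. For $k\geq2$ this leads to two questions.

(I) When do the measures $\rho_b$ converge to an orthogonal spectral function?

(II) Does every right definite system have an orthogonal spectral function?

Browne \cite{Bro72b} obtained \eqref{1.3} for limits of subsequences of $\rho_b$.
Expansion theorems were later proved for equations of higher order by Isaev
\cite{Isa}, and for abstract problems by Berezansky and Konstantinov \cite{BK} and
by Konstantinov and Stadnyuk \cite{KoS}. Limit point and limit circle theory and
deficiency indices with several parameters were studied in \cite{Sle,BI,AM}. For
$k=2$ a spectral representation was constructed under additional assumptions by
Cordes \cite{Cor}. For arbitrary $k$ the abstract spectral theorem is due to
K\"allstr\"om and Sleeman \cite{KS}, Browne \cite{Bro77} and, for unbounded
operators, Volkmer \cite{Vol82}. It requires \emph{uniform} definiteness, which for
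\eqref{1.1} amounts to $D\geq c\prod_r|p_r|$ with $c>0$. To our knowledge, questions
(I) and (II) have remained open without this assumption.

In the present paper we answer (I) for limit point equations under a mild
nondegeneracy assumption, and we answer (II) in the negative.

Let $m_r$ and $\psi_r$ be the Weyl function and the Weyl solution of the $r$-th
equation. For every $\e\in\{\pm1\}^k$ there is a direction $\a_\e\in\bR^k$ with
$\e_r\,\a_\e\cdot p_r\geq0$ for all $r$. The equality
\begin{equation}\label{1.4}
\int\f\,d\rho=\sum_\e\frac{\e_1\cdots\e_k}{(2\pi i)^k}
\int_{\bR^k}(\f\,m_1\cdots m_k)(\l+i\a_\e)\,d\l
\end{equation}
defines a spectral function, which we call canonical. The weights
$|\a_\e\cdot p_r|$ may be much smaller than $|p_r|$. For this reason the boundary form
\begin{equation}\label{1.5}
d_r(\l,\a)=\lim_{x\to\infty}\big|\im\big(\psi_r'(x,\l+i\a)\ov{\psi_r(x,\l+i\a)}\big)\big|
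\end{equation}
need not vanish, although the equation is in the limit point case. We associate a
direction $\a_{S,\e}$ with every nonempty set $S$ of equations and every choice $\e$
of signs on $S$. Theorem~\ref{th3.9} states that $\rho_b$ converges to an orthogonal
spectral function if and only if
\begin{equation}\label{1.6}
\prod_{r\in S}d_r(\l,\a_{S,\e})=0\quad\text{for a.e. }\l\in\bR^k
\text{ and all }S,\e .
\end{equation}
This condition involves only the separate ordinary differential equations.

When \eqref{1.6} fails, one might hope to restore orthogonality by conditions at
infinity, as in Weyl's limit circle case. Theorem~\ref{th4.2} shows that this can be
impossible. The four-parameter system
\begin{equation}\label{1.7}
\begin{gathered}
-y''=(\mu\cdot\ba_r+e^{-x_r}\,\nu\cdot\bb_r)\,y,\quad y'(0)=0,\qquad
\mu,\nu\in\bC^2,\quad r=1,\dots,4,\\
\ba_r=(\cos\tfrac{\pi r}4,\ \sin\tfrac{\pi r}4),\qquad
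\bb_r=(\cos\tfrac{3\pi r}4,\ \sin\tfrac{3\pi r}4),
\end{gathered}
\end{equation}
is right definite and has no orthogonal spectral function. At high energies such a
function would produce an orthogonal basis of exponentials on an octagon, contrary
to a theorem of Iosevich, Katz and Tao \cite{IKT}.

\section{Preliminaries}
\subsection{Notations and assumptions}
The product $z\cdot z'$ on $\bC^k$ is bilinear, and $z^2=z\cdot z$. The letters $C,c$
denote positive constants, and $N(z)$ denotes a function of the form
$Ce^{C|z|^{1/2}}$. All of them may change from line to line. We write $f\asymp g$ if
$cg\leq f\leq Cg$.

For $S\subset\{1,\dots,k\}$ let $p_S=\bigwedge_{r\in S}p_r(x_r)$, let $|p_S|$ be its
Euclidean norm ($p_\emptyset=1$), and let $\gH_S=L^2(\cI^S,|p_S|\,dx)$. Contraction
with a vector $\a$ is given by
$\iota_\a p_S=\sum_{r\in S}\pm(\a\cdot p_r)\,p_{S\setminus r}$.

Let $\cG$ be the space of entire functions $\f$ on $\bC^k$ that satisfy an estimate
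$|\f(\l+i\a)|\leq Ce^{-c|\l|^2}$ on every bounded set of $\a$. A measure is
\emph{moderate} if the mass of the unit ball centred at $\l$ is at most $N(\l)$. Since
$e^{-z^2+i\tau\cdot z}\in\cG$, the uniqueness theorem for Fourier transforms shows that
$\cG$ is dense in $L^2$ of any moderate measure. For the same reason a uniformly
moderate family converges vaguely if and only if it converges on $\cG$.

For a separable Hilbert space $\cK$ let $\cL(\cK)$ be the space of measurable
functions $G:\bR^k\to\cK$ with $\int N\|G\|^2d\l<\infty$ for every $N$, with the topology
given by these integrals. The functions $\f h$ with $\f\in\cG$, $h\in\cK$ span a dense
subspace of it.

In Sections 2 and 3 we make the following assumptions.

(A1) The system is right definite.

(A2) For each $r$ the equation $\ell_ry=0$ has a solution outside $L^2(|p_r|)$.

(A3) There are points $x_r^0>0$ with the following property. For every
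$\e\in\{\pm1\}^k$ some $\a\in\bR^k$ satisfies $\e_r\,\a\cdot p_r\geq0$ on $\cI$ and
$\a\cdot p_r(x_r^0)\neq0$ for all $r$.

\begin{remark}\label{rem2.1}
Assumption (A2) is the limit point condition. A nonzero $\a$ with
$\e_r\,\a\cdot p_r\geq0$ for all $r$ exists by (A1) alone (cf.\ \cite{Atk72}). Indeed,
nonzero positive combinations of values of $p_1,\dots,p_k$, one for each $r$, are
linearly independent. So the convex cone generated by the vectors $\e_rp_r(x_r)$ does
not contain $-\sum_r\e_rp_r(0)$, and hence lies in a half-space. It follows that (A3)
holds whenever the components of each $p_r$ are real analytic and linearly independent
on some interval. It also holds in the uniformly definite case. There the same
argument applies to the vectors $p_r+|p_r|h$ with small $h$, and gives
$\e_r\,\a\cdot p_r\geq c|p_r|$.
\end{remark}

Put $c_r=p_r(x_r^0)$, and let $\eta_1,\dots,\eta_k$ be the basis dual to
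$c_1,\dots,c_k$. Let $D_S$ be the function $D$ with $x_t=x_t^0$ for all $t\notin S$. For
$\e\in\{\pm1\}^S$ introduce the closed convex cone
\[
A(S,\e)=\{\a\in\bR^k:\ \e_r\,\a\cdot p_r\geq0\text{ on }\cI\text{ for all }r\in S\}.
\]
A vector $\a\in A(S,\e)$ is \emph{admissible} for $(S,\e)$ if $\a\cdot c_r\neq0$ for all
$r\in S$. We fix any vector $\a_{S,\e}$ in the relative interior of $A(S,\e)$, and write
$\a_\e$ when $S=\{1,\dots,k\}$. For small $v$ in the span of the cone we have
$\a_{S,\e}\pm v\in A(S,\e)$. Hence
\begin{equation}\label{2.1}
|v\cdot p_r|\leq C|v|\,|\a_{S,\e}\cdot p_r|,\qquad v\in{\rm span}\,A(S,\e),\quad r\in S.
\end{equation}
By (A3) and \eqref{2.1} the vector $\a_{S,\e}$ is admissible.

\begin{lemma}\label{lem2.2}
One has $D_S\asymp|p_S|$, and in particular $\eta_r\cdot p_r\asymp|p_r|$. Moreover, for
$S\neq\emptyset$
\begin{equation}\label{2.2}
|p_S|\leq C\sum_{r\in S}|\a_{S,\e}\cdot p_r|\,|p_{S\setminus r}|.
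\end{equation}
\end{lemma}
\begin{proof}
Let $T$ be the complement of $S$, and let $u=\sum_S\xi_rp_r(x_r)$ and $v=\sum_T\xi_tc_t$.
Take for $\e$ the signs of $\xi_1,\dots,\xi_k$. Then
$\a_\e\cdot(u+v)\geq\sum_T|\xi_t|\,|\a_\e\cdot c_t|\geq c|v|$, so $|u+v|\geq c|v|$. Thus
the angle between the span of the $p_r(x_r)$ and that of the $c_t$ is bounded below
uniformly in $x$. This gives $D_S=|p_S\wedge\bigwedge_Tc_t|\asymp|p_S|$.

Now let $\e\in\{\pm1\}^S$. As $\e'$ runs through $\{\pm1\}^T$, the points
$(\a_{(\e,\e')}\cdot c_t)_{t\in T}$ visit all open orthants of $\bR^T$. Hence some convex
combination $\a$ of the vectors $\a_{(\e,\e')}$ is orthogonal to all $c_t$, $t\in T$. This
$\a$ is admissible for $(S,\e)$, so $\a\neq0$, and
\[
|\a|D_S=\big|(\iota_\a p_S)\wedge{\textstyle\bigwedge_T}c_t\big|
\leq C\sum_{r\in S}|\a\cdot p_r|\,|p_{S\setminus r}| .
\]
Together with \eqref{2.1} this yields \eqref{2.2}.
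\end{proof}

\subsection{Weyl functions and boundary forms}
Put $W(u,v)=uv'-u'v$ and $j(u)=\im(u'\ov u)$. Let $\t_r(x,z)$ be the solution with fixed
real initial data and $W(\t_r,y_r)=1$. For $u=\t_r(\cdot,z)+my_r(\cdot,z)$ Lagrange's
identity reads
\begin{equation}\label{2.3}
j(u)(b)=\im m-\int_0^b(\im z\cdot p_r)|u|^2dx .
\end{equation}
We use Weyl's invariance theorem in the following form, which is given by the usual
variation of constants \cite[Ch.~9, \S2]{CL}. Let $w\geq0$, and suppose that all
solutions of $-u''+Qu=0$, with complex $Q$, belong to $L^2(w)$. If $|h|\leq Cw$, then the
same holds with $Q+h$ in place of $Q$, and the norms are bounded in terms of $C$ and the
initial data.

Fix a number $a>\max_rx_r^0$.

\begin{lemma}\label{lem2.3}
Let $\e=\pm1$. Suppose that $\e\,\im z\cdot p_r\geq0$ on $\cI$, and that
$\e\,\im z\cdot p_r\geq c_0>0$ on an interval $J\subset[0,a]$. If $u=\t_r+my_r$ satisfies
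$\e j(u)(b)\geq0$ for some $b\geq a$, then
\[
|m|+\int_0^b|\im z\cdot p_r|\,|u|^2dx\leq N(z),
\]
where $N$ depends only on the equation, $c_0$ and $J$.
\end{lemma}
\begin{proof}
On $[0,a]$ the logarithmic derivative of $(1+|z|)|u|^2+|u'|^2$ is $O((1+|z|)^{1/2})$. Also
$\int_J|u'|^2\leq C\int_J(|u|^2+|u''|^2)\leq C(1+|z|)^2\int_J|u|^2$. Therefore
$1+|m|^2\leq N(z)\int_J|u|^2$. By \eqref{2.3},
$c_0\int_J|u|^2\leq\int_0^b|\im z\cdot p_r|\,|u|^2\leq|m|$. The two inequalities give the
statement.
\end{proof}

Let $m_{r,b}(z)$ be the meromorphic function for which $\t_r+m_{r,b}y_r$ satisfies the
boundary condition at $b_r\geq a$. It has no poles at the points $z$ of
Lemma~\ref{lem2.3}, and that lemma applies to it. The notation $b\to\infty$ means that
all $b_r\to\infty$, with arbitrary self-adjoint conditions at these points.

Consider the two open tubes on which $\pm\im z\cdot p_r\geq c|p_r|$ for some $c>0$. There
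every limit point $m$ of $m_{r,b}(z)$ satisfies $\t_r+my_r\in L^2(|p_r|)$. By (A2) and the
invariance theorem, $m$ is unique. So on these tubes $m_{r,b}$ converges locally
uniformly to a holomorphic function $m_r$ with $m_r(\ov z)=\ov{m_r(z)}$. Put
$\psi_r=\t_r+m_ry_r$. Wronskians of such solutions vanish at infinity by (A2), whence
\begin{equation}\label{2.4}
m_r(z)-m_r(z')=(z-z')\cdot\int_\cI p_r\,\psi_r(x,z)\psi_r(x,z')\,dx .
\end{equation}
Given signs $\e_r$ and numbers $\d_r\in(0,1]$, we write
\[
m_r^\d(z)=m_r(z+i\e_r\d_r\eta_r),\qquad\psi_r^\d(z)=\psi_r(\cdot,z+i\e_r\d_r\eta_r).
\]
These functions are holomorphic near every $z$ with $\e_r\,\im z\cdot p_r\geq0$.

\begin{lemma}\label{lem2.4}
Let $\a$ be admissible for $(\{r\},\e_r)$. Put $w=|\a\cdot p_r|$ and $z=\l+i\a$. Then,
uniformly in $\d$,
\begin{equation}\label{2.5}
|m_r^\d(z)|+\|\psi_r^\d(z)\|^2_{L^2(w)}+\d_r\|\psi_r^\d(z)\|^2_{L^2(|p_r|)}\leq N(\l).
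\end{equation}
For a.e.\ $\l\in\bR^k$ the limit $m_r(z):=\lim_{\d\to0}m_r^\d(z)$ exists, and $\psi_r^\d(z)$
converges in $L^2(w)$ to $\psi_r(z):=\t_r+m_r(z)y_r$. For such $\l$
\begin{equation}\label{2.6}
d_r(\l,\a):=\lim_{x\to\infty}\e_r\,j(\psi_r(z))(x)
=\lim_{\d\to0}\d_r\int_\cI(\eta_r\cdot p_r)|\psi_r^\d(z)|^2dx .
\end{equation}
\end{lemma}
\begin{proof}
The estimate \eqref{2.5} follows from Lemma~\ref{lem2.3}. By the same lemma the
$L^2(w)$-valued holomorphic function $\zeta\mapsto\psi_r(\cdot,z+\zeta\eta_r)$ is bounded on
bounded parts of the half-plane $\e_r\,\im\zeta>0$. Fatou's theorem for Hilbert space
valued functions and Fubini's theorem give the limits. By \eqref{2.3} and \eqref{2.4},
both limits in \eqref{2.6} equal $\e_r\,\im m_r(z)-\int w|\psi_r(z)|^2$.
\end{proof}

We often use the following \emph{shift of the contour}. Let $\f\in\cG$. By Cauchy's theorem
and Lemma~\ref{lem2.3}, the integral
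\[
\int_{\bR^k}\Big(\f\prod_{r\in S}m_r^\d\Big)(\l+i\a)\,d\l
\]
does not depend on $\a\in A(S,\e)$. The same holds with $\psi_r^\d$ in place of $m_r^\d$.
For admissible $\a$ it also holds with $m_{r,b}$ or $m_r$. Shifting the contour to
$\a+\e_r\eta_r$ and using the density of $\cG$, we obtain for admissible $\a$
\begin{equation}\label{2.7}
\lim_{b\to\infty}\int G(\l)\,m_{r,b}(\l+i\a)\,d\l=\int G(\l)\,m_r(\l+i\a)\,d\l,
\qquad G\in\cL(\bC).
\end{equation}

\subsection{The canonical spectral function}
For $\e\in\{\pm1\}^S$ put $\gs_\e=(2\pi i)^{-|S|}\prod_{r\in S}\e_r$. Let
\[
\s_S^\d(\l)=\prod_{r\in S}\tfrac1\pi\,\im m_r(\l+i\d_r\eta_r)\geq0,\qquad
\s^\d=\s^\d_{\{1,\dots,k\}}.
\]
Expanding the imaginary parts and shifting the contours, one gets
\begin{equation}\label{2.8}
\int\f\,\s_S^\d\,d\l=\sum_{\e\in\{\pm1\}^S}\gs_\e
\int\Big(\f\prod_{r\in S}m_r^\d\Big)(\l+i\a_{S,\e})\,d\l,\qquad\f\in\cG .
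\end{equation}
The choice $\f=e^{-(z-\l^0)^2}$ shows that the measures $\s_S^\d\,d\l$ are uniformly moderate.

Let $\mathbf P(x)$ be the matrix with rows $p_r(x_r)$. Denote by $\pi_r$ the vector of
cofactors of its $r$-th row. Then $\pi_r$ does not depend on $x_r$, and
$\sum_r(\xi\cdot p_r)\pi_r=D\xi$ for all $\xi\in\bC^k$. For $f\in C_0^\infty((0,\infty)^k)$
integration by parts gives
\begin{equation}\label{2.9}
\l\hat f(\l)=\widehat{\Gamma f}(\l),\qquad
\Gamma f:=D^{-1}\sum_r\pi_r\,\ell_rf=\mathbf P^{-1}(\ell_1f,\dots,\ell_kf)^\top .
\end{equation}

\begin{proposition}\label{pr2.5}
1) As $\d\to0$, the measures $\s^\d d\l$ converge vaguely to a moderate measure $\rho$, which
satisfies \eqref{1.4} for $\f\in\cG$.

2) The measures $\rho_b$ are uniformly moderate and satisfy \eqref{1.4} with $m_{r,b}$ in
place of $m_r$.

3) The measure $\rho$ is the vague limit of a sequence of measures $\rho_b$ with
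$b\to\infty$, and it is a spectral function.
\end{proposition}
\begin{proof}
1) This follows from \eqref{2.8} and Lemma~\ref{lem2.4}.

2) Formula \eqref{2.8} also holds for the functions $m_{r,b}$. So it suffices to show that
$\prod_r\frac1\pi\,\im m_{r,b}(\l+i\d\eta_r)\,d\l\to\rho_b$ near each real point $\l^0$ as
$\d\to0$. If $y_r(\cdot,\l^0)$ does not satisfy the condition at $b_r$, the $r$-th factor is
$O(\d)$. If it does, then $h_r=-1/m_{r,b}$ is holomorphic near $\l^0$, and Lagrange's
identity gives
\[
h_r(\l^0)=0,\qquad\nabla h_r(\l^0)=\int_0^{b_r}p_r\,y_r(x,\l^0)^2dx .
\]
In this case the $r$-th factor is $1+O(\d)$ times the Poisson kernel of width
$\d\,\eta_r\cdot\nabla h_r(\l)$ evaluated at $h_r(\l)$. The $k$ vectors $\int_0^{b_r}p_ry_r^2$
have determinant $\|Y(\cdot,\l^0)\|^2>0$, so the functions $h_r$ can be included in local
coordinates. The limit near $\l^0$ is therefore the point mass $\|Y(\cdot,\l^0)\|^{-2}$ if
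$\l^0$ is an eigenvalue, and zero otherwise.

3) By \eqref{2.7}, $\rho$ is the iterated limit of $\rho_b$ as $b_1\to\infty,\dots,
b_k\to\infty$. A diagonal choice gives the required sequence. For
$f\in C_0^\infty((0,\infty)^k)$ and large $b$ we have $\int|\hat f|^2d\rho_b=\|f\|^2$, and
$\int|\l|^2|\hat f|^2d\rho_b=\|\Gamma f\|^2$ by \eqref{2.9}. Hence \eqref{1.3} passes to the
limit. It extends to all compactly supported $f$ by approximation.
\end{proof}
We call this $\rho$ the \emph{canonical spectral function}. The last step of the proof
recovers the Parseval equality of Browne \cite{Bro72b}.

\section{The criterion of orthogonality}
\subsection{Integrals of products of Weyl solutions}
Let $\a$ be admissible for $(S,\e)$. For $G\in\cL(\cK)$ define a $\cK$-valued function on
$\cI^S$ by
\[
(\Psi_S^\d G)(x)=\int_{\bR^k}\prod_{r\in S}\psi_r^\d(x_r,\l+i\a)\,G(\l)\,d\l .
\]
If $G=\f(\cdot+i\a)h$ with $\f\in\cG$, this function does not depend on $\a$.

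\begin{lemma}\label{lem3.1}
Uniformly in $\d$ and $\cK$ one has
$\|\Psi_S^\d G\|^2_{\gH_S\otimes\cK}\leq\int N\|G\|^2d\l$.
\end{lemma}
\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Choose intervals
$J_r\subset(0,a)$ on which $|\a\cdot p_r|\geq c$. Let $\chi_r$ be a smooth function equal to $1$
to the left of $J_r$ and to $0$ to the right of it. Write $\psi_r^\d=\chi_r\t_r+u_r$, where
$\t_r$ is taken at the same point $\l+i\a+i\e_r\d_r\eta_r$. Then $u_r$ satisfies the boundary
condition at $0$ and
\[
(\ell_r-\l\cdot p_r-i\e_r\omega_r)u_r=g_r,\qquad\omega_r:=|\a\cdot p_r|+\d_r\,\eta_r\cdot p_r>0 .
\]
Here $g_r$ is supported in $J_r$ and $\int|g_r|^2\omega_r^{-1}\leq N(\l)$.

Expand $\prod_ru_r=\prod_r(\psi_r^\d-\chi_r\t_r)$. Since $|p_S|\leq|p_r|\,|p_{S\setminus r}|$,
each factor $\chi_r\t_r$ can be included in $G$, with $L^2(|p_r|)\otimes\cK$ in place of $\cK$.
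The induction hypothesis covers all terms containing such a factor. So it suffices to
estimate $\int\prod_ru_r\,G\,d\l$. By Fatou's lemma and Lemma~\ref{lem2.2} it is enough to
do this in $L^2([0,b]^S,D_S\,dx)\otimes\cK$, uniformly in $b$, for the solutions $u_r$ that
vanish at $b$. Denote the inner product of $L^2([0,b]^S,D_S\,dx)$ by $(\cdot,\cdot)$.

Let $\tau_{r,n}(\l)$ and $e_{r,n}(\l)$ be the eigenvalues and the real
$L^2(\omega_r)$-normalized eigenfunctions of the regular problem
$(\ell_r-\l\cdot p_r)e=\tau\omega_re$ on $[0,b]$. The eigenvalues are simple and analytic in
$\l$, with $\nabla\tau_{r,n}=-\int p_re_{r,n}^2$. For $n=(n_r)_{r\in S}$ put
$e_n=\prod_re_{r,n_r}$, and define $\Theta_n:\bR^k\to\bR^k$ by
\[
\Theta_n(\l)=\big((\tau_{r,n_r}(\l))_{r\in S},\ (\l\cdot c_t)_{t\notin S}\big).
\]
The modulus of its Jacobian is $(e_n,e_n)>0$.

Suppose that $\Theta_n(\l)=\Theta_{n'}(\l')$ with $(n,\l)\neq(n',\l')$. Then $\l\neq\l'$. By
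Lagrange's identity, $\l-\l'$ is orthogonal to the vectors $\int p_r\,e_{r,n_r}(\l)e_{r,n'_r}(\l')$,
$r\in S$, and it is also orthogonal to $c_t$, $t\notin S$. The determinant of these $k$ vectors
is $(e_n(\l),e_{n'}(\l'))$, which is therefore zero. Put $\varpi(\xi)=\prod_{j=1}^k(1+\xi_j^2)^{-1}$.
For a $\cK$-valued function $f$, the area formula and Bessel's inequality give
\begin{equation}\label{3.1}
\int\sum_n\varpi(\Theta_n(\l))\,\|(f,e_n(\l))\|^2d\l
=\int\varpi(\xi)\sum_{\Theta_n(\l)=\xi}\frac{\|(f,e_n(\l))\|^2}{(e_n(\l),e_n(\l))}\,d\xi
\leq\pi^k\|f\|^2 .
\end{equation}
Next, $u_r=\sum_n(\tau_{r,n}-i\e_r)^{-1}\big(\int g_re_{r,n}\big)e_{r,n}$ and
$\sum_n|\int g_re_{r,n}|^2\leq N(\l)$. Hence
\[
\Big\|\Big(f,\prod_ru_r\Big)\Big\|^2\leq N(\l)\sum_n\varpi(\Theta_n(\l))\,\|(f,e_n(\l))\|^2 .
\]
This and \eqref{3.1} give the required estimate by duality.
\end{proof}

\begin{lemma}\label{lem3.2}
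For each $G\in\cL(\cK)$ the functions $\Psi_S^\d G$ converge in $\gH_S\otimes\cK$ as $\d\to0$.
\end{lemma}
\begin{proof}
We again use induction on $|S|$. By Lemma~\ref{lem3.1}, the density of $\cG$ and a shift of the
contour, we may assume that $\a=\a_{S,\e}$. By \eqref{2.2} it suffices to prove, for each
$r\in S$, convergence in $\gH_{S\setminus r}\otimes\cK_r$, where $\cK_r=L^2(|\a\cdot p_r|)\otimes\cK$.
We have $\Psi_S^\d G=\Psi^\d_{S\setminus r}(\psi_r^\d\otimes G)$, and $\psi_r^\d\otimes G$ converges in
$\cL(\cK_r)$ by Lemma~\ref{lem2.4}. Lemma~\ref{lem3.1} and the induction hypothesis complete the proof.
\end{proof}

For $r\in S$ put
\[
I_r^\d(G)=\d_r\int_{\cI^S}\|\Psi_S^\d G\|^2\,|p_r|\,|p_{S\setminus r}|\,dx .
\]
Given an ordering of $S$, we denote by $\Lim$ the iterated upper limit in which the $\d_r$ tend
to $0$ one after another in this order.

\begin{lemma}\label{lem3.3}
If \eqref{1.6} holds, then $\Lim I_r^\d(G)=0$ for all $S,\e$, all admissible $\a$, all
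$G\in\cL(\cK)$, all $r\in S$ and every ordering of $S$.
\end{lemma}
\begin{proof}
Assume the statement for proper subsets of $S$. Lemma~\ref{lem3.1} for $S\setminus r$ gives
\begin{equation}\label{3.2}
I_r^\d(G)\leq\int N\,\|G\|^2\,\d_r\|\psi_r^\d(\l+i\a)\|^2_{L^2(|p_r|)}\,d\l .
\end{equation}
By \eqref{2.5} the seminorms $(I_r^\d)^{1/2}$ are equicontinuous on $\cL(\cK)$. So we may assume,
as before, that $\a=\a_{S,\e}$. By \eqref{1.6}, $G$ is a sum of functions each of which vanishes
on one of the sets $\{d_s(\cdot,\a)>0\}$, $s\in S$. It suffices to treat one such summand. For it,
\eqref{3.2} and \eqref{2.6} give
\begin{equation}\label{3.3}
\lim_{\d\to0}I_s^\d(G)=0\quad\text{for one index }s\in S .
\end{equation}

Let $z=\l+i\a$, $z'=\l'+i\a$ and $\kappa_r=\int p_r\psi_r^\d(z)\ov{\psi_r^\d(z')}\,dx\in\bC^k$. Put
$\kappa_S=\bigwedge_S\kappa_r$. By \eqref{2.4},
\[
\iota_{z-\ov{z'}}\,\kappa_S=\sum_{r\in S}\pm
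\big(m_r^\d(z)-\ov{m_r^\d(z')}-2i\e_r\d_r\,\eta_r\cdot\kappa_r\big)\,\kappa_{S\setminus r}.
\]
Multiply this identity by $(G(\l),G(\l'))_\cK$ and integrate over $\l$ and $\l'$. The left side
becomes a sum of pairings of $\Psi_S^\d(z_jG)$ with $\Psi_S^\d G$, with weights bounded by $|p_S|$.
The terms containing $m_r^\d$ become pairings of $\Psi^\d_{S\setminus r}(m_r^\d G)$ with
$\Psi^\d_{S\setminus r}G$, with the weight $p_{S\setminus r}$. All these pairings converge as $\d\to0$,
by Lemmas~\ref{lem3.1} and \ref{lem3.2}. Hence the limit
\begin{equation}\label{3.4}
\mathbf I=\lim_{\d\to0}\sum_{r\in S}\pm\mathbf I_r^\d,\qquad
\mathbf I_r^\d:=\d_r\int\|\Psi_S^\d G\|^2(\eta_r\cdot p_r)\,p_{S\setminus r}\,dx,
\end{equation}
exists for certain fixed signs. The exterior product of $p_{S\setminus r}$ with the remaining vectors
$c_t$ equals $D_{S\setminus r}$ up to a fixed sign. So Lemma~\ref{lem2.2} gives
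$|\mathbf I_r^\d|\asymp I_r^\d(G)$.

Take any ordering, and let $r$ be its last index. For $t\neq r$ we have
$|p_{S\setminus t}|\leq|p_r|\,|p_{S\setminus\{r,t\}}|$. Thus $I_t^\d(G)$ does not exceed the corresponding
quantity for the set $S\setminus r$ and the function $\psi_r^\d\otimes G\in\cL(L^2(|p_r|)\otimes\cK)$.
Applying the induction hypothesis with $\d_r$ fixed, we get $\Lim I_t^\d(G)=0$ for $t\neq r$. Now
\eqref{3.4} yields $\Lim I_r^\d(G)\asymp|\mathbf I|$. The vector $\mathbf I$ does not depend on the
ordering. Choosing an ordering with $s$ last and using \eqref{3.3}, we find $\mathbf I=0$. This proves
the statement for all orderings.
\end{proof}

\subsection{Sufficiency}
\begin{proposition}\label{pr3.4}
If \eqref{1.6} holds, then the canonical spectral function is orthogonal.
\end{proposition}
\begin{proof}
For $\f\in\cG$ put
\begin{equation}\label{3.5}
u_\f^\d(x)=\int\f(\l)\prod_{r=1}^k\tfrac1\pi\,\im\psi_r(x_r,\l+i\d_r\eta_r)\,d\l
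=\sum_\e\gs_\e\,\Psi^\d_\e\f .
\end{equation}
Here $\Psi_\e^\d\f$ stands for $\Psi_S^\d\f(\cdot+i\a_\e)$ with $S=\{1,\dots,k\}$. By Lemma~\ref{lem3.2}
the functions $u_\f^\d$ converge in $\gH$.

Replace $\psi_r^\d(x_r,z)$ by $\t_r(x_r,z)+m_r^\d(z)y_r(x_r,z)$ in the last sum. For fixed $x$ this
changes the sum by $O(|\d|)$. After the contours are shifted back, the new sum becomes
$\int\f\,Y(x,\cdot)\,\s^\d d\l$. Hence
\[
\lim_{\d\to0}u_\f^\d=\int\f\,Y\,d\rho=U^*\f .
\]

The function $\im\psi_r$ satisfies the boundary condition at $0$. By (A2) this implies
$\int(\ell_ru_\f^\d\cdot\ov{u_\chi^\d}-u_\f^\d\cdot\ov{\ell_ru_\chi^\d})\,dx_r=0$ for $\f,\chi\in\cG$. Moreover,
\[
\ell_ru_\f^\d=p_r\cdot u^\d_{\l\f}+\d_r(\eta_r\cdot p_r)\sum_\e i\e_r\gs_\e\Psi_\e^\d\f .
\]
Multiply the first equality by $\pi_r$, integrate over the other variables and sum over $r$. Since
$|\pi_r|=|p_{S\setminus r}|$, we obtain
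\[
\big|(u^\d_{\l_j\f},u_\chi^\d)_\gH-(u_\f^\d,u^\d_{\l_j\chi})_\gH\big|
\leq C\sum_{r,\e}\big(I_r^\d(\f(\cdot+i\a_\e))+I_r^\d(\chi(\cdot+i\a_\e))\big).
\]
By Lemma~\ref{lem3.3} the projection $P=UU^*$ satisfies $(P\l_j\f,\chi)=(P\f,\l_j\chi)$ in $L^2(\rho)$.
The space $\cG$ is a core for multiplication by $\l_j$, so $P$ commutes with each of these operators.
Thus $P$ is multiplication by the indicator of a set, and all transforms $\hat f$ vanish $\rho$-a.e.\
outside this set. The continuous functions $\hat f$ have no common zero. Therefore $P=I$.
\end{proof}

\begin{proposition}\label{pr3.5}
If \eqref{1.6} holds, then $\rho_b\to\rho$ vaguely as $b\to\infty$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr2.5} it suffices to prove \eqref{2.7} for the products $\prod_Sm_{r,b}$ and
$\prod_Sm_r$. We use induction on $|S|$. As in Lemma~\ref{lem3.3}, we may assume that $\a=\a_{S,\e}$ and
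that $G$ is supported in a bounded set $Z$ on which $d_s(\cdot,\a)=0$ for some $s\in S$.

Let $u_b=\t_s+m_{s,b}y_s$ on $[0,b_s]$ and $u_b=0$ elsewhere, all functions being taken at $\l+i\a$. By
Lemma~\ref{lem2.3} and \eqref{2.7}, $u_b\to\psi_s$ weakly in $L^2(Z;L^2(|\a\cdot p_s|))$. By \eqref{2.3},
\[
\|u_b\|^2=\e_s\int_Z\im m_{s,b}\,d\l\ \longrightarrow\ \e_s\int_Z\im m_s\,d\l=\|\psi_s\|^2 .
\]
So the convergence is strong, and $m_{s,b}\to m_s$ boundedly in measure on $Z$. Hence
$m_{s,b}G\to m_sG$ in $\cL(\bC)$. It remains to apply the induction hypothesis to $S\setminus s$.
\end{proof}

\subsection{Necessity}
Suppose now that \eqref{1.6} fails for some $S$ and $\e$. Put $A=A(S,\e)$, $\a=\a_{S,\e}$ and
$V={\rm span}\,A$, and let $T$ be the complement of $S$. Note that $V\neq\bR^k$, since otherwise
\eqref{2.1} and \eqref{2.6} would give $d_r=0$. By Fubini's theorem there are $v_0\in V$ and a bounded
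Borel set $X\subset V^\perp$ of positive measure such that the limits of Lemma~\ref{lem2.4} exist and
$d_r(\xi+v_0,\a)>0$ for all $\xi\in X$, $r\in S$. Let $\Lambda=X+V$.

\begin{lemma}\label{lem3.6}
For every $r\in S$ there is a measurable function $g_r$ on $\Lambda+iA$ with $|g_r|\leq1$ and the
following properties:

1) for each $\xi\in X$ it is holomorphic and free of zeros near $\xi+V+iA$ in $\xi+V+iV$;

2) $|g_r(\l)|^2\leq\liminf_{\d\to0}\im m_r(\l+i\d\eta_r)$ for a.e.\ $\l\in\Lambda$.
\end{lemma}
\begin{proof}
We take $\e_r=1$; the other case follows by complex conjugation. The index $r$ is omitted. We use the
pointwise identities
\begin{gather}
|W(u,v)|^2-|W(u,\ov v)|^2=-4j(u)j(v),\label{3.6}\\
W(u,v)W(y,\ov v)-W(u,\ov v)W(y,v)=-2i\,j(v)\,W(u,y).\label{3.7}
\end{gather}
Fix $\xi\in X$. Put $z_0=\xi+v_0+i\a$, $\psi_0=\psi(z_0)$, $d=d(\xi+v_0,\a)$ and $w=\a\cdot p$. By
\eqref{2.3}, $j(\psi_0)$ decreases to $d$. For $u=y(z_0)$ and $v=\psi_0$, identity \eqref{3.6} gives
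\begin{equation}\label{3.8}
4d\int_\cI w\,|y(z_0)|^2dx\leq1 .
\end{equation}
By \eqref{2.1} and the invariance theorem, all solutions belong to $L^2(w)$ for every $z\in\xi+V+iV$.
So their Wronskians have limits $[u,v]$ at infinity, and the functions
\begin{align*}
E(z)&=[\psi_0,y(z)]=1-(z-z_0)\cdot\int p\,\psi_0\,y(z),\\
F(z)&=-[\psi_0,\t(z)]=m(z_0)+(z-z_0)\cdot\int p\,\psi_0\,\t(z)
\end{align*}
are entire on this affine space.

Let $\im z\in A$. Then $j(y(z))\leq0$, and \eqref{3.6} gives $|[y(z),\ov{\psi_0}]|\leq|E(z)|$. Now
\eqref{3.7} with $u=\t(z)$ and $v=\psi_0$ shows that $E(z)\neq0$. Put $\wt m=F/E$ and $u=\t+\wt my$, so
that $[u,\psi_0]=0$. By \eqref{3.7}, $|[u,\ov{\psi_0}]|=2d/|E|$. By \eqref{3.6}, $j(u)$ tends to $d/|E|^2$ at
infinity. Thus $\im\wt m\geq d/|E|^2$ by \eqref{2.3}. Consequently the function $g=\sqrt d/(F+iE)$
satisfies 1), and
\[
|g|^2\leq\frac{\im\wt m}{|\wt m+i|^2}\leq\min\{1,\im\wt m\}.
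\]
It is measurable, since $d$ and $m(z_0)$ are measurable functions of $\xi$.

Next let $z=\l+it\a$ with $\l\in\xi+V$ and $t>0$. By \eqref{2.4},
\[
m^\d(z)-m^\d(z_0)=(z-z_0)\cdot\int p\,\psi^\d(z)\psi^\d(z_0).
\]
In $L^2(w)$ the functions $\psi^\d(z)$ are bounded and $\psi^\d(z_0)\to\psi_0$. So every limit point $m^*$
of $m^\d(z)$ satisfies $m^*E(z)=F(z)$. This means that $m^\d(z)\to\wt m(z)$.

For any real $\l$ the function $\zeta\mapsto m(\l+it\a+\zeta\eta)$ has positive imaginary part in the upper
half-plane. Therefore
\[
\im m(\l+it\a+i\d\eta)\geq\frac1\pi\int_{\{s:\,\l+s\eta\in\Lambda\}}
\frac{\d}{s^2+\d^2}\;\im\wt m(\l+s\eta+it\a)\,ds .
\]
Let $t\to0$, use Fatou's lemma, and replace $\im\wt m$ by $|g|^2$. Letting $\d\to0$ we obtain 2).
\end{proof}

For $\e'\in\{\pm1\}^T$ write $\a'=\a_{(\e,\e')}$. These vectors belong to $A\subset V$ and are admissible
for $(T,\e')$. If $T=\emptyset$, the sums over $\e'$ below have one term and the products over $T$ equal $1$.

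\begin{lemma}\label{lem3.7}
For a.e.\ $\xi\in V^\perp$ the uniformly moderate measures $\s_T^\d(\xi+v)\,dv$ on $V$ converge, as
$\d\to0$, to a nonzero measure $\s_\xi$.
\end{lemma}
\begin{proof}
Formula \eqref{2.8} holds on $\xi+V$ with the directions $R\a'$, $R=1,2,\dots$. By Lemma~\ref{lem2.4} this
gives the convergence for a.e.\ $\xi$. Put
\[
\Phi_t(x,z)=y_t(\min\{x,x_t^0\},z)\,\psi_t(\max\{x,x_t^0\},z).
\]
Since $y_t\t_t$ is real on $\bR^k$, the same argument gives
\begin{multline}\label{3.9}
R^{|T|/2-\dim V}\int_Ve^{-v^2/R^2}\prod_{t\in T}y_t(x_t^0,\xi+v)^2\,d\s_\xi(v)\\
=\sum_{\e'}\gs_{\e'}\int_Ve^{-\zeta^2}\prod_{t\in T}R^{1/2}\Phi_t(x_t^0,\xi+R\zeta)\,dv,
\qquad\zeta=v+i\a' .
\end{multline}
We have $(\ell_t-z\cdot p_t)\Phi_t=\d_{x_t^0}$, and Lagrange's identity yields
$\int_0^a|\im z\cdot p_t|\,|\Phi_t|^2\leq|\Phi_t(x_t^0)|$. So the function
$\phi(s)=R^{1/2}\Phi_t(x_t^0+R^{-1/2}s,\xi+R\zeta)$ satisfies
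\[
-\phi''+\big(O(R^{-1})-\zeta\cdot p_t(x_t^0+R^{-1/2}s)\big)\phi=\d_0,\qquad
\int_{|s|\leq c\sqrt R}|\phi|^2ds\leq C|\phi(0)| .
\]
The equation gives $|\phi(0)|^2\leq C(1+|\zeta|)^2\int_0^1|\phi|^2$, whence $|\phi(0)|\leq C(1+|\zeta|)^2$. As
$R\to\infty$, $\phi$ therefore converges locally uniformly to the unique $L^2(\bR)$-solution of
$-\phi''-(\zeta\cdot c_t)\phi=\d_0$. Thus $\phi(0)\to\frac12(-\zeta\cdot c_t)^{-1/2}$.

The functionals $v\mapsto v\cdot c_t$, $t\in T$, take all combinations of signs on $V$, so they are linearly
independent there. We may therefore pass to the limit in \eqref{3.9} and then move the contours back to $V$.
The limit equals
\[
(2\pi)^{-|T|}\int_Ve^{-v^2}\prod_{t\in T}(v\cdot c_t)_+^{-1/2}\,dv>0 .
\]
Hence $\s_\xi\neq0$.
\end{proof}

\begin{proposition}\label{pr3.8}
If \eqref{1.6} fails, then the canonical spectral function is not orthogonal.
\end{proposition}
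\begin{proof}
Choose a basis $\beta_1,\dots,\beta_k$ of $\bR^k$ so close to the vector $\sum_S\e_rc_r$ that
$\beta_j\cdot\a'>0$ for all $j$ and $\e'$. The function
$h(z)=\exp\big(-\sum_j(1-i\beta_j\cdot z)^{3/4}\big)$ satisfies $|h(z)|\leq Ce^{-c|z|^{3/4}}$ when
$\im z=s\a'$, $s\geq0$. For such $z$ put $H=h\prod_Sg_r$ if ${\rm Re}\,z\in\Lambda$, and $H=0$ otherwise.

Let $\f\in\cG$, or let $\f$ be an entire function with $|\f|\leq N$. Shifting the contours along $\a'\in V$, we get
\begin{equation}\label{3.10}
\cF^\d(\f):=\int\f H\s_T^\d\,d\l=\sum_{\e'}\gs_{\e'}\int\Big(\f H\prod_{t\in T}m_t^\d\Big)(\l+i\a')\,d\l .
\end{equation}
Hence $\cF(\f)=\lim_{\d\to0}\cF^\d(\f)$ exists and is given by the last sum with $m_t$ in place of $m_t^\d$.

By the Cauchy--Schwarz inequality, Lemma~\ref{lem3.6} and Fatou's lemma, for $\f\in\cG$ we have
\[
|\cF^\d(\f)|^2\leq\pi^{|S|}\int|h|^2\s_T^\d\,d\l\cdot\liminf_{\d_r\to0,\ r\in S}\int|\f|^2\s^\d d\l .
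\]
The first integral is bounded, because the measures $\s_T^\d d\l$ are uniformly moderate. So
$|\cF(\f)|\leq C\|\f\|_{L^2(\rho)}$, and $\cF$ extends from $\cG$ to a bounded functional on $L^2(\rho)$.

If $f\in\gH$ has compact support, then $|\hat f|\leq N$. For $\f=\hat f$ we may replace $\a'$ in \eqref{3.10} by
$s\a'$ and let $s\to\infty$. Lemma~\ref{lem2.3} and the decay of $h$ give $\cF(\hat f)=0$. As $s\to0$, the
functions $e^{-sz^2}\hat f\in\cG$ tend to $\hat f$ in $L^2(\rho)$, and $\cF(e^{-sz^2}\hat f)\to\cF(\hat f)$. So the
extended functional annihilates the range of $U$.

It remains to check that $\cF\neq0$ on $\cG$. For $\tau_1\in V^\perp$ and $\tau_2\in V$, Lemma~\ref{lem3.7} gives
\[
\cF\big(e^{-z^2+i(\tau_1+\tau_2)\cdot z}\big)=\int_Xe^{-\xi^2+i\tau_1\cdot\xi}
\int_Ve^{-v^2+i\tau_2\cdot v}H(\xi+v)\,d\s_\xi(v)\,d\xi .
\]
If this vanished for all $\tau_1,\tau_2$, then $H(\xi+\cdot)\s_\xi$ would be zero for a.e.\ $\xi\in X$. This is
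impossible, since $H$ has no zeros on $\Lambda$ and $\s_\xi\neq0$.
\end{proof}

Propositions \ref{pr2.5}, \ref{pr3.4}, \ref{pr3.5} and \ref{pr3.8} together give the answer to question (I).

\begin{theorem}\label{th3.9}
Let the system \eqref{1.1} satisfy {\rm(A1)--(A3)}. Then the following statements are equivalent:

1) as $b\to\infty$, with arbitrary self-adjoint conditions at the points $b_r$, the measures $\rho_b$ converge
vaguely to an orthogonal spectral function;

2) the canonical spectral function \eqref{1.4} is orthogonal;

3) $\prod_{r\in S}d_r(\l,\a_{S,\e})=0$ for a.e.\ $\l\in\bR^k$, for every nonempty $S\subset\{1,\dots,k\}$ and every
$\e\in\{\pm1\}^S$.

\noindent If these statements hold, the limit in 1) is given by \eqref{1.4}.
\end{theorem}

\begin{corollary}\label{cor3.10}
Assume {\rm(A1)--(A3)}. Suppose that for every $\e\in\{\pm1\}^k$ there is an admissible $\a$ such that, for each $r$
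and a.e.\ real $\l$, the $r$-th equation has a solution outside $L^2(|\a\cdot p_r|)$. Then the statements of
Theorem~\ref{th3.9} hold.
\end{corollary}
\begin{proof}
Suppose that $d_r(\l,\a_{S,\e})>0$. By \eqref{3.8} and the invariance theorem, all solutions at the real point $\l$
belong to $L^2(|\a_{S,\e}\cdot p_r|)$. Extend $\e$ to all indices and take the corresponding $\a$. By \eqref{2.1} these
solutions belong to $L^2(|\a\cdot p_r|)$. So such $\l$ form a null set.
\end{proof}

\begin{example}\label{ex3.11}
For $\gamma_1,\gamma_2>0$ consider the system
\[
-y''=\big(\mu-\nu(1+x_1)^{-\gamma_1}\big)y,\qquad-y''=\big(\mu+\nu(1+x_2)^{-\gamma_2}\big)y .
\]
It satisfies (A1)--(A3), but it is not uniformly definite. All cones $A(S,\e)$ have interior points, and so give
$d_r=0$, except the two rays through $\a=\pm(0,1)$, for which $S=\{1,2\}$. The coefficients are bounded and
$W(\t_r,y_r)=1$, so $\int_n^{n+1}(|\t_r|^2+|y_r|^2)\geq c$. If $\gamma_r\leq1$, this and \eqref{3.8} give $d_r=0$. If
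$\gamma_r>1$ and $\mu>0$, then $\psi_r$ is a nonzero multiple of a Jost solution $\sim e^{\pm i\sqrt\mu\,x}$, and $d_r>0$.
Thus the statements of Theorem~\ref{th3.9} hold if and only if $\min\{\gamma_1,\gamma_2\}\leq1$.
\end{example}

\begin{remark}
In the uniformly definite case all $d_r$ in \eqref{1.6} vanish by Remark~\ref{rem2.1}, in agreement with \cite{Vol82}.
Lemma~\ref{lem3.1} is a multiparameter analogue of Kato's smoothness estimate \cite{Kat}, proved by spectral
averaging. The annihilating functional in Proposition~\ref{pr3.8} is modelled on Krein's logarithmic integral
argument for the moment problem \cite{Akh}. Theorem~\ref{th3.9} asserts uniqueness among limits of the $\rho_b$; we
do not claim uniqueness among all measures satisfying \eqref{1.3}.
\end{remark}

\section{Systems without orthogonal spectral functions}
By \cite[Theorem 0.1]{IKT}, if a convex body $O\subset\bR^2$ is neither a quadrilateral nor a hexagon, then $L^2(O)$
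has no orthogonal basis of exponentials. We call a set $\Sigma\subset\bR^2$ \emph{$O$-orthogonal} if the functions
$e^{in\cdot x}$, $n\in\Sigma$, are mutually orthogonal in $L^2(O)$. Such sets are uniformly separated.

\begin{lemma}\label{lem4.1}
Let $O$ be a convex octagon. Then there are $L>0$ and $\gamma<1$ such that every $O$-orthogonal set has at most
$\gamma|O|L^2/4\pi^2$ points in any closed square of side $L$ parallel to the axes.
\end{lemma}
\begin{proof}
Put $F(n)=|O|^{-2}\big|\int_Oe^{in\cdot x}dx\big|^2$ and $F_\Sigma=\sum_{n\in\Sigma}F(\cdot-n)$. Then
$\int F=4\pi^2/|O|$, and Bessel's inequality gives $F_\Sigma\leq1$ for $O$-orthogonal $\Sigma$.

Suppose the lemma is false. Then for every $L$ the square $[0,L]^2$ contains an $O$-orthogonal set $\Sigma$ with at
least $|O|L^2/4\pi^2$ points. All but $O(L^{3/2})$ of them lie farther than $\sqrt L$ from the boundary, so
$\int_{[0,L]^2}(1-F_\Sigma)=o(L^2)$. After translations we obtain $O$-orthogonal sets $\Sigma_j$ with
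$\int_{[-j,j]^2}(1-F_{\Sigma_j})\leq1/j$. A subsequence converges locally to an $O$-orthogonal set $\Sigma$. Since the sets
are uniformly separated and $F\in L^1$, it follows that $F_\Sigma=1$ a.e. So Parseval's equality holds for almost every
exponential, and $\Sigma$ gives an orthogonal basis of $L^2(O)$. This contradicts \cite{IKT}.
\end{proof}

\begin{theorem}\label{th4.2}
The system \eqref{1.7} satisfies {\rm(A1)--(A3)} and has no orthogonal spectral function. Systems with these
properties exist for every $k\geq4$.
\end{theorem}
\begin{proof}
The matrix with rows $2^{-1/2}(\ba_r,\bb_r)$ is orthogonal and has determinant $1$. In particular,
\begin{equation}\label{4.1}
\sum_r(n\cdot\bb_r)\,\ba_r=0,\qquad n\in\bR^2 .
\end{equation}
Below, $\{t,u\}$ denotes the complement of $\{r,s\}$ in $\{1,2,3,4\}$. Laplace's expansion and Jacobi's theorem on
complementary minors give
\[
D(x)=\sum_{r<s}\Delta_{rs}^2\,e^{-x_r-x_s},\qquad\Delta_{rs}:=|\det(\bb_r,\bb_s)|=|\det(\ba_t,\ba_u)|>0 .
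\]
Thus (A1) holds, and (A2) is obvious. The vectors $(\mu\cdot\ba_r)_r$ meet eight open orthants of $\bR^4$, and so do the
vectors $(\nu\cdot\bb_r)_r$. By \eqref{4.1} these sixteen orthants are distinct. This gives (A3).

Let $\cC$ be the nonempty open cone of all $\mu\in\bR^2$ with $\mu\cdot\ba_r>0$ for every $r$, and let
$\kappa_r=(\mu\cdot\ba_r)^{1/2}$. Locally uniformly in $\l=(\mu,\nu)\in\cC\times\bR^2$ one has
\begin{equation}\label{4.2}
y_r(x,\l)=E_r^+(\l)e^{i\kappa_rx}+E_r^-(\l)e^{-i\kappa_rx}+O(e^{-x}).
\end{equation}
Here $y_r(0,\l)=1$, and the functions $E_r^-=\ov{E_r^+}$ are continuous and do not vanish. Assume that $\rho$ is an
orthogonal spectral function.

\emph{Step 1: disintegration.} For $\l^0\in\cC\times\bR^2$ and large $l$, let $f=Y(\cdot,\l^0)/D$ on $[0,1]^2\times[0,l]^2$
and $f=0$ elsewhere. Then $\|f\|^2\leq Cl^2$. By \eqref{4.2}, $\hat f(\l)\geq cl^2$ when $|\mu-\mu^0|\leq c/l$ and
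$|\nu-\nu^0|\leq c$. By \eqref{1.3} this set has $\rho$-measure at most $Cl^{-2}$, locally uniformly in $\l^0$. Hence
$d\rho=d\rho_\mu(\nu)\,d\mu$ on $\cC\times\bR^2$, where $\rho_\mu(Q)$ is locally bounded in $\mu$ for each bounded set $Q$.

\emph{Step 2: the measures $\rho_\mu$.} Fix $\vartheta\in\bR^2$ not parallel to any $\ba_r$. For a continuous function $\f$
with compact support in $\cC\times\bR^2$ put $f_\tau=\int e^{i\tau\vartheta\cdot\mu}\f\,Y\,d\rho$. Since $U$ is unitary,
$\|f_\tau\|_\gH=\|\f\|_{L^2(\rho)}$. We compute the limit of $\|f_\tau\|^2$ as $\tau\to+\infty$, treating the six terms of $D$
separately.

Fix $r<s$ and the values $x_r,x_s$. Write $\vartheta=\vartheta_t\ba_t+\vartheta_u\ba_u$, and put $\s_j=-{\rm sign}\,\vartheta_j$ for
$j=t,u$; these signs depend on $\{r,s\}$. In the coordinates $(\kappa_t,\kappa_u)$ on $\cC$ we have
\[
\vartheta\cdot\mu=\vartheta_t\kappa_t^2+\vartheta_u\kappa_u^2,\qquad d\mu=4\kappa_t\kappa_u\Delta_{rs}^{-1}\,d\kappa_t\,d\kappa_u .
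\]
Substitute \eqref{4.2} for $y_t$ and $y_u$. Each term containing a remainder tends to zero in $L^2(dx_t\,dx_u)$. This follows
from the Riemann--Lebesgue lemma and dominated convergence, together with Plancherel's theorem in the other variable when
only one remainder occurs.

The four main terms are free Schr\"odinger evolutions, evaluated at $(\pm x_t,\pm x_u)$, of $L^2$-functions whose Fourier
transforms are supported in $\{\kappa_t,\kappa_u>0\}$. By stationary phase, the mass of such an evolution concentrates in the
quadrant with signs $(\s_t,\s_u)$. So only the term with these signs survives on $\{x_t,x_u>0\}$, and its limiting norm is
given by Plancherel's theorem. Integrating over $x_r,x_s$ by dominated convergence and summing, we obtain
\begin{equation}\label{4.3}
\iint|\f|^2d\rho_\mu\,d\mu=\iiint K_\mu(\nu,\nu')\,\f(\mu,\nu)\ov{\f(\mu,\nu')}\,d\rho_\mu(\nu)\,d\rho_\mu(\nu')\,d\mu .
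\end{equation}
Here, with $\l=(\mu,\nu)$ and $\l'=(\mu,\nu')$,
\[
K_\mu(\nu,\nu')=16\pi^2\sum_{r<s}\Delta_{rs}\,\kappa_t\kappa_u
\prod_{j=r,s}\int_\cI y_j(x,\l)y_j(x,\l')e^{-x}dx\prod_{j=t,u}E_j^{\s_j}(\l)\ov{E_j^{\s_j}(\l')}.
\]
Take $\f=\f_1(\mu)\f_2(\nu)$ in \eqref{4.3}, with $\f_2$ from a countable dense set, and polarize. We find that for a.e.\ $\mu$
the kernel $K_\mu$ represents the identity in $L^2(\rho_\mu)$. This kernel is continuous and positive on the diagonal.
Therefore $\rho_\mu$ is discrete, and for points $\nu\neq\nu'$ of its support
\begin{equation}\label{4.4}
K_\mu(\nu,\nu')=0,\qquad\rho_\mu(\{\nu\})=K_\mu(\nu,\nu)^{-1}.
\end{equation}

\emph{Step 3: the octagon.} Fix $\mu^0\in\cC$. Put $\varkappa_r=(\mu^0\cdot\ba_r)^{1/2}$, $\varkappa=\prod_r\varkappa_r$ and
$\be_r=\bb_r/2\varkappa_r$. Introduce new variables $\omega=(\xi,n)\in\bR^2\times\bR^2$ by
\[
\l=(R^2\mu^0,0)+R\omega,\qquad R\to\infty .
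\]
Uniformly for $x\in\cI$ and bounded $\omega$, the Liouville--Green approximation gives
\begin{equation}\label{4.5}
y_r=\cos\big(\kappa_rx+(1-e^{-x})\,n\cdot\be_r\big)+O(R^{-1}),\qquad
\kappa_r=R\varkappa_r+\frac{\xi\cdot\ba_r}{2\varkappa_r}+O(R^{-1}).
\end{equation}
Hence $E_j^\pm\to\frac12e^{\pm in\cdot\be_j}$, and the integral over $\cI$ in $K_\mu$ tends to
$\frac14\int_{-1}^1e^{i\tau(n-n')\cdot\be_j}d\tau$. Since $\Delta_{rs}=4\varkappa_r\varkappa_s|\det(\be_r,\be_s)|$, we get, locally
uniformly in $\xi,n,n'$,
\begin{equation}\label{4.6}
R^{-2}K_\mu(Rn,Rn')\to\frac{\pi^2\varkappa}4\sum_{r<s}\int_{Z_{rs}}e^{i(n-n')\cdot x}dx,
\end{equation}
where $Z_{rs}=[-\be_r,\be_r]+[-\be_s,\be_s]+\s_t\be_t+\s_u\be_u$.

The six parallelograms $Z_{rs}$ tile the octagon $O=\sum_r[-\be_r,\be_r]$. To see this we use the standard lifting argument.
Choose $h\in\bR^4$ with $\sum_j\varkappa_jh_j\ba_j=\vartheta$. For $x\in O$ minimize $h\cdot\tau$ over all $\tau\in[-1,1]^4$ with
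$\sum_j\tau_j\be_j=x$. Given $r<s$, take $n$ with $h_j=n\cdot\be_j$ for $j=r,s$. Then \eqref{4.1} yields
\[
h\cdot\tau=n\cdot x+\vartheta_t\tau_t/\varkappa_t+\vartheta_u\tau_u/\varkappa_u .
\]
For $x\in Z_{rs}$ the minimizer is therefore unique and has $\tau_t=\s_t$, $\tau_u=\s_u$. So the interiors of the $Z_{rs}$ are
disjoint. Conversely, for a.e.\ $x\in O$ a minimizing vertex has exactly two coordinates in $(-1,1)$, say $\tau_r$ and
$\tau_s$. Minimality then forces $\tau_t=\s_t$ and $\tau_u=\s_u$. Thus the sum in \eqref{4.6} equals $\int_Oe^{i(n-n')\cdot x}dx$.

Let $L$ and $\gamma$ be as in Lemma~\ref{lem4.1}. Let $\rho^R$ be the measure $\rho$ in the variables $\omega$, and let
$Q=Q_1\times Q_2$ be a closed cube of side $L$. For large $R$ and a.e.\ $\xi\in Q_1$, the measure $\rho_\mu$ has at most
$\gamma|O|L^2/4\pi^2$ atoms with $n\in Q_2$. Otherwise \eqref{4.4}, \eqref{4.6} and compactness would give a larger
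$O$-orthogonal subset of $Q_2$. Each atom has mass $(4+o(1))/(\pi^2\varkappa R^2|O|)$, and $d\mu=R^2d\xi$. Hence a subsequence of
$\rho^R$ has a vague limit $\rho^\infty$ such that
\begin{equation}\label{4.7}
\rho^\infty(Q)\leq\frac{\gamma L^4}{\pi^4\varkappa}\quad\text{for every open cube }Q\text{ of side }L\text{ parallel to the axes}.
\end{equation}

\emph{Step 4: Parseval's equality.} The map $\Theta(x)=\sum_r(2\varkappa_r)^{-1}\int_0^{x_r}p_r$ has Jacobian $D/16\varkappa$. It
is a diffeomorphism on a small ball $B\subset(0,\infty)^4$. Take a nonzero $g\in C_0^\infty(\Theta(B))$, and let
$\wt g(\omega)=\int g(x)e^{-i\omega\cdot x}dx$. Put
\[
f_R(x)=g(\Theta(x))\,e^{iR\sum_r\varkappa_rx_r}\quad(x\in B),\qquad f_R(x)=0\quad(x\notin B).
\]
Then $\|f_R\|_\gH^2=16\varkappa\|g\|^2$. By \eqref{4.5} and the Riemann--Lebesgue lemma, $\hat f_R\to\varkappa\,\wt g$ locally
uniformly in $\omega$. Since $(\ell_r-R^2\varkappa_r^2)f_R=O(R)$, formulas \eqref{2.9} and \eqref{1.3} give
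$\int|\omega|^2|\hat f_R|^2d\rho^R\leq C$. So we may pass to the limit in \eqref{1.3}. Replacing $g$ by $ge^{i\tau\cdot x}$, we get
\[
\int|\wt g(\omega-\tau)|^2d\rho^\infty(\omega)=16\varkappa^{-1}\|g\|^2,\qquad\tau\in\bR^4 .
\]
Integrate this over $\tau$ in an open cube $Q$ of side $L$. By \eqref{4.7} and Plancherel's theorem,
\[
16\varkappa^{-1}L^4\|g\|^2=\int|\wt g(\omega)|^2\rho^\infty(Q+\omega)\,d\omega\leq16\gamma\varkappa^{-1}L^4\|g\|^2 .
\]
This contradicts $\gamma<1$ and proves the theorem for $k=4$.

\emph{Step 5: the case $k>4$.} Adjoin to a $k$-parameter system the equation $-y''=\l_{k+1}y$ with $y'(0)=0$. This preserves
(A1)--(A3). The new equation is in the limit point case, so it has exactly one spectral function $\rho_0$. Suppose that
$\rho$ is an orthogonal spectral function of the enlarged system. For a compactly supported function $f$ of the first $k$
variables, \eqref{1.3} shows that the projection of $|\hat f|^2\rho$ onto the last axis is $\|f\|^2\rho_0$. Hence
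$\rho=\int\rho_{(s)}\,d\rho_0(s)$. Using countable dense sets of functions $f$, we see that $\rho_{(s)}$ is a spectral function of the
original system for a.e.\ $s$.

Now approximate in $L^2(\rho)$, by finite sums of products of transforms, a countable dense family of compactly supported
continuous functions. Along subsequences the approximations converge in $L^2(\rho_{(s)})$ for a.e.\ $s$. So almost every
$\rho_{(s)}$ is orthogonal. The theorem follows by induction on $k$.
\end{proof}

\begin{remark}
The connection between commuting self-adjoint operators and orthogonal bases of exponentials goes back to Fuglede
\cite{Fug}. For $k=2$ the canonical spectral function can fail to be orthogonal, by Example~\ref{ex3.11}. We do not decide
whether some other orthogonal spectral function always exists when $k=2$ or $k=3$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Akh} N.~I. Akhiezer, \emph{The classical moment problem}, Oliver and Boyd, Edinburgh, 1965.
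\bibitem{Atk68} F.~V. Atkinson, \emph{Multiparameter spectral theory}, Bull. Amer. Math. Soc. \textbf{74} (1968), 1--27.
\bibitem{Atk72} F.~V. Atkinson, \emph{Multiparameter eigenvalue problems}, Vol.~1, Academic Press, New York, 1972.
\bibitem{AM} F.~V. Atkinson and A.~B. Mingarelli, \emph{Multiparameter eigenvalue problems: Sturm--Liouville theory}, CRC Press, Boca Raton, 2011.
\bibitem{BK} Yu.~M. Berezansky and A.~Yu. Konstantinov, \emph{Expansion in eigenvectors of multiparameter spectral problems}, Ukrain. Mat. Zh. \textbf{44} (1992), 901--913.
\bibitem{Bro72a} P.~J. Browne, \emph{A multi-parameter eigenvalue problem}, J. Math. Anal. Appl. \textbf{38} (1972), 553--568.
\bibitem{Bro72b} P.~J. Browne, \emph{A singular multi-parameter eigenvalue problem in second order ordinary differential equations}, J. Differential Equations \textbf{12} (1972), 81--94.
\bibitem{Bro77} P.~J. Browne, \emph{Abstract multiparameter theory I}, J. Math. Anal. Appl. \textbf{60} (1977), 259--273.
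\bibitem{BI} P.~J. Browne and H. Isaev, \emph{Symmetric multiparameter problems and deficiency index theory}, Proc. Edinburgh Math. Soc. \textbf{31} (1988).
\bibitem{CL} E.~A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.
\bibitem{Cor} H.~O. Cordes, \emph{\"Uber die Spektralzerlegung von hypermaximalen Operatoren, die durch Separation der Variablen zerfallen I, II}, Math. Ann. \textbf{128} (1954/55), 257--289, 373--411.
\bibitem{Fai} M. Faierman, \emph{The completeness and expansion theorems associated with the multi-parameter eigenvalue problem in ordinary differential equations}, J. Differential Equations \textbf{5} (1969), 197--213.
\bibitem{Fug} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.
\bibitem{IKT} A. Iosevich, N. Katz and T. Tao, \emph{The Fuglede spectral conjecture holds for convex planar domains}, Math. Res. Lett. \textbf{10} (2003), 559--569; arXiv:math/0104087.
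\bibitem{Isa} G.~A. Isaev, \emph{Singular multiparameter differential operators. Expansion theorems}, Math. USSR-Sb. \textbf{59} (1988), 53--73.
\bibitem{KS} A. K\"allstr\"om and B.~D. Sleeman, \emph{Multiparameter spectral theory}, Ark. Mat. \textbf{15} (1977), 93--99.
\bibitem{Kat} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.
\bibitem{KoS} A.~Yu. Konstantinov and A.~G. Stadnyuk, \emph{Eigenfunction expansion for symmetric multiparameter problems}, Ukrain. Mat. Zh. \textbf{45} (1993).
\bibitem{Sle} B.~D. Sleeman, \emph{Singular linear differential operators with many parameters}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{71} (1973), 199--232.
\bibitem{Vol82} H. Volkmer, \emph{On multiparameter theory}, J. Math. Anal. Appl. \textbf{86} (1982), 44--53.
\bibitem{Vol88} H. Volkmer, \emph{Multiparameter eigenvalue problems and expansion theorems}, Lecture Notes in Math. \textbf{1356}, Springer, Berlin, 1988.
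\end{thebibliography}
\end{document}
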